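\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\GL}{\mathbf{GL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\diag}{diag}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\title[The $q$-Leibniz rule via decorated flags]{The $q$-Leibniz rule in the cohomology of finite\\ general linear groups via decorated flags}
\author{Claude}
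\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nagpal, Sam, and Snowden proved that restriction is a surjective $q$-derivation of $\bigoplus_{n \ge 0} \rH^*(\GL_n(\Fq), \bk)$ when $q$ is invertible in $\bk$. We give a short, elementary proof. If the cohomology is computed using functions on tuples of decorated flags, then the Leibniz rule holds exactly on cochains, and it is proved by the count of subspaces behind the $q$-Pascal identity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The cohomology groups of all the symmetric groups form an algebra under the transfer product, and Dold \cite{dold} showed that restriction from $\mathfrak{S}_n$ to $\mathfrak{S}_{n-1}$ is a derivation of this algebra. Nagpal and Snowden \cite{ns} deduced that the part in each cohomological degree is free over the divided power algebra. Nagpal, Sam, and Snowden \cite{nss} then found the analog of Dold's theorem for finite general linear groups, and used it to prove periodicity for the cohomology of $\mathbf{VI}$-modules.

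Two proofs of this analog appear in \cite{nss}, and we know of no others. One \cite[\S\S 2, 5.1, 5.2]{nss} constructs a derivation in the braided category of Joyal and Street \cite{js}, and carries it through a derived braided monoidal functor. The other \cite[\S 5.3]{nss} combines the double coset formula, a lemma comparing corestriction with inflation, and a diagram chase through the cohomology of various block triangular groups. Here we show that a suitable choice of resolution makes all of these tools unnecessary.

\subsection{Main results}

Let $q$ be a prime power and let $\bk$ be a commutative ring in which $q$ is invertible. Put $\bG_n=\GL_n(\Fq)$, $\bE^i_n=\rH^i(\bG_n,\bk)$, and $\bE=\bigoplus_{i,n} \bE^i_n$. Let $\bP_{n,m} \subset \bG_{n+m}$ be the stabilizer of $\Fq^n \subset \Fq^{n+m}$, and let $\pi \colon \bP_{n,m} \to \bG_n \times \bG_m$ be the projection. The {\bf transfer product} of $x \in \bE^i_n$ and $y \in \bE^j_m$ is
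\begin{displaymath}
xy = \cor_{\bP_{n,m}}^{\bG_{n+m}} \pi^*(x \times y) \in \bE^{i+j}_{n+m}.
\end{displaymath}
Let $d \colon \bE^i_n \to \bE^i_{n-1}$ be restriction along $g \mapsto \diag(g,1)$, with $d=0$ for $n=0$. (In \cite{nss}, one restricts to $\Fq^{n-1} \rtimes \bG_{n-1}$ and then inverts inflation from $\bG_{n-1}$. This is the same map, since $g \mapsto \diag(g,1)$ splits the projection onto $\bG_{n-1}$.) We prove the following result, which is \cite[Theorem~1.1]{nss} when $\bk$ is a field.

\begin{theorem} \label{thm:main}
For $x \in \bE^i_n$ and $y \in \bE^j_m$, we have
\begin{equation} \label{eq:leibniz}
d(xy) = x\,d(y) + q^m d(x)\,y.
\end{equation}
Furthermore, $d$ is surjective.
\end{theorem}

Put $\bE^i=\bigoplus_n \bE^i_n$ and $\bD=\bE^0$. Adding homological stability, we also recover \cite[Corollary~1.3]{nss}.

\begin{corollary} \label{cor:free}
Suppose $\bk$ is a field. Then $\bD$ is the $q$-divided power algebra, and $\bE^i$ is a free $\bD$-module with a homogeneous basis in degrees $n \le 2i$. If $q \ne 2$, the basis lies in degrees $n \le i$.
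\end{corollary}

\subsection{Overview of the proof}

For $x=y=1$, equation \eqref{eq:leibniz} is the $q$-Pascal identity
\begin{displaymath}
\qbinom{n+m}{n} = \qbinom{n+m-1}{n} + q^m \qbinom{n+m-1}{n-1}.
\end{displaymath}
Its classical proof \cite[Chapter~7]{kc} sorts the $n$-dimensional subspaces of $\Fq^{n+m}$ by whether they lie in a fixed hyperplane. We arrange for this proof to work for all $x$ and $y$.

A decorated flag is a complete flag with a basis vector for each successive quotient. Its stabilizer has order a power of $q$, so invariant functions on tuples of decorated flags compute the cohomology of $\bG_n$. Moreover, a decorated flag induces one on every subspace and quotient, with no choices. The transfer product therefore becomes a sum over subspaces, while $d$ adds one step to each flag. Sorting the terms of the sum as above gives \eqref{eq:leibniz} on cochains. The only input from group cohomology is the description of pullback, cross product, and corestriction on projective resolutions.

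The ingredients have precedents. Complexes of decorated flags were used by Goncharov to construct characteristic classes; see \cite[\S 4]{goncharov}, and \cite{bbi} for non-generic configurations and for flags induced on subspaces. Summing over subspaces is the usual Hall product, as in \cite{js}. The two kinds of subspaces correspond to the two double cosets in \cite[\S 5.3]{nss}. Surjectivity follows by the Taylor expansion argument of \cite[Proposition~3.2]{ns} and \cite[\S 4.4]{nss}, of which we include a short form. Our contribution is the observation that decorated flags make the Leibniz rule an identity of cochains.

\subsection{Outline}

In \S \ref{s:flags} we define three operations on decorated flags. In \S \ref{s:cochains} we use them to write down $d$ and the transfer product. In \S \ref{s:proof} we prove Theorem~\ref{thm:main} and Corollary~\ref{cor:free}.

\subsection{Notation}

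\begin{itemize}
\item Vector spaces are finite dimensional over $\Fq$.
\item $\bk[S]$ is the free $\bk$-module on a set $S$.
\item The cross product is represented by the cochain $a \otimes b \mapsto x(a)y(b)$. Inserting the sign $(-1)^{ij}$, as some authors do, does not affect Theorem~\ref{thm:main}.
\end{itemize}

\section{Decorated flags} \label{s:flags}

A {\bf decorated flag} $F$ on an $n$-dimensional space $V$ is a chain $0=F_0 \subset \cdots \subset F_n=V$ with $\dim F_a=a$, together with a nonzero vector in each $F_a/F_{a-1}$. From now on we simply say {\bf flag}. In a basis adapted to $F$, the stabilizer of $F$ in $\GL(V)$ consists of the upper unitriangular matrices, so it has order $q^{n(n-1)/2}$.

Let $U \subset V$ be a subspace. For each $a$ there is an exact sequence
\begin{displaymath}
0 \to \frac{F_a \cap U}{F_{a-1} \cap U} \to \frac{F_a}{F_{a-1}} \to \frac{F_a+U}{F_{a-1}+U} \to 0.
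\end{displaymath}
The middle term is a line, so one outer term is zero and the other inherits its nonzero vector. After deleting repetitions, the chains $F_a \cap U$ and $(F_a+U)/U$ are thus flags on $U$ and $V/U$. We denote them by $F \cap U$ and $F/U$.

If $V$ is a hyperplane in $W$ and $w \in W \setminus V$, we let $F * w$ be the flag on $W$ obtained from $F$ by appending the step $V \subset W$, decorated by the image of $w$ in $W/V$. All three operations are compatible with linear isomorphisms. They interact as follows.

\begin{lemma} \label{lem:flags}
Let $V \subset W$ be a hyperplane, $w \in W \setminus V$, and $F$ a flag on $V$. Let $U$ be a subspace of $W$.
\begin{enumerate}[\rm \indent (a)]
\item If $U \subset V$, then $(F*w) \cap U=F \cap U$ and $(F*w)/U=(F/U)*\bar{w}$, where $\bar{w}$ is the image of $w$ in $W/U$.
\item If $U \not\subset V$, put $U'=U \cap V$ and choose $u \in U \cap (w+V)$. Then $(F*w) \cap U=(F \cap U')*u$, and the natural isomorphism $V/U' \to W/U$ takes $F/U'$ to $(F*w)/U$.
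\end{enumerate}
\end{lemma}

\begin{proof}
Put $U'=U \cap V$ in both cases. The steps of $F*w$ lying in $V$ induce $F \cap U'$ on $U'$, and induce $F/U'$ on $(V+U)/U \cong V/U'$. Only the step $V \subset W$ remains. In (a) it is inherited by the quotient, with decoration $\bar{w}$. In (b) it is inherited by the subspace, with decoration $u$.
\end{proof}

\section{Cochains} \label{s:cochains}

An {\bf $i$-simplex} on $V$ is a tuple $\sigma=(F^0,\ldots,F^i)$ of flags on $V$. We form $\sigma \cap U$, $\sigma/U$, and $\sigma*w$ entry by entry. Let $\bC^i_n$ be the module of $\bk$-valued functions $x$ of an $i$-simplex on an $n$-dimensional space that are invariant under linear isomorphisms. Such a function is the same as a $\bG_n$-invariant function on the $i$-simplices on $\Fq^n$. These modules form a complex $\bC_n$, whose differential is the usual alternating sum over omitted entries.

For $x \in \bC^i_n$ and an $i$-simplex $\sigma$ on a space $V$ of dimension $n-1$, put
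\begin{equation} \label{eq:d}
(dx)(\sigma) = x(\sigma * w),
\end{equation}
where $W$ is any space containing $V$ as a hyperplane and $w \in W \setminus V$. By invariance of $x$, the value does not depend on the pair $(W,w)$. We put $dx=0$ if $n=0$.

For $x \in \bC^i_n$, $y \in \bC^j_m$, and a simplex $\sigma=(F^0,\ldots,F^{i+j})$ on a space $V$ of dimension $n+m$, put
\begin{equation} \label{eq:prod}
(xy)(\sigma) = \sum_{\substack{U \subset V \\ \dim U=n}} x(\sigma' \cap U)\, y(\sigma''/U),
\end{equation}
where $\sigma'=(F^0,\ldots,F^i)$ and $\sigma''=(F^i,\ldots,F^{i+j})$.

\begin{proposition} \label{prop:model}
We have $\rH^i(\bC_n)=\bE^i_n$. On cocycles, \eqref{eq:d} represents the restriction map $d$, and \eqref{eq:prod} represents the transfer product.
\end{proposition}

\begin{proof}
Let $B_n$ be the chain complex that is free over $\bk$ on the simplices on $\Fq^n$, so that $\bC_n=\Hom_{\bG_n}(B_n,\bk)$. It is a resolution of $\bk$, since prepending a fixed flag is a contracting homotopy. Each term is a direct sum of modules $\bk[\bG_n/S]$, where $S$ fixes a flag. Since $|S|$ divides a power of $q$, averaging over $S$ makes $\bk[\bG_n/S]$ a summand of $\bk[\bG_n]$. Thus $B_n$ is a projective resolution, and $\rH^i(\bC_n)=\bE^i_n$.

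Pullback along a group homomorphism is computed by any equivariant, augmentation-preserving chain map between projective resolutions \cite[\S III.8]{brown}. For $\bG_{n-1} \to \bG_n$ we take $\sigma \mapsto \sigma * e_n$, where $e_n$ is the last standard basis vector. This gives \eqref{eq:d}.

Now write $c_U$ for the term of \eqref{eq:prod} indexed by $U \subset \Fq^{n+m}$, as a function of $\sigma$, and let $U_0=\Fq^n$. The cross product $x \times y$ is represented by $x \otimes y$ on the resolution $B_n \otimes B_m$ \cite[\S V.2]{brown}. For $\pi$ we take the Alexander--Whitney chain map
\begin{displaymath}
B_{n+m} \to B_n \otimes B_m, \qquad
(F^0,\ldots,F^r) \mapsto \sum_{a=0}^r \big( (F^0,\ldots,F^a) \cap U_0 \big) \otimes \big( (F^a,\ldots,F^r)/U_0 \big),
\end{displaymath}
which is $\bP_{n,m}$-equivariant. Hence $c_{U_0}$ represents $\pi^*(x \times y)$. Corestriction sends a $\bP_{n,m}$-invariant cochain $c$ on $B_{n+m}$ to the sum of its translates $gc$ over $g \in \bG_{n+m}/\bP_{n,m}$ \cite[\S III.9]{brown}. Invariance of $x$ and $y$ gives $gc_{U_0}=c_{gU_0}$, and $gU_0$ runs once through the $n$-dimensional subspaces. This gives \eqref{eq:prod}.
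\end{proof}

\section{The main theorem} \label{s:proof}

\subsection{Proof of Theorem~\ref{thm:main}: the Leibniz rule}

By Proposition~\ref{prop:model}, it is enough to prove \eqref{eq:leibniz} for cochains $x \in \bC^i_n$ and $y \in \bC^j_m$. Both sides vanish if $n=m=0$. Otherwise, let $\sigma$ be an $(i+j)$-simplex on a space $V$ of dimension $n+m-1$, and put $W=V \oplus \Fq w$. By definition,
\begin{displaymath}
d(xy)(\sigma) = \sum_{\substack{U \subset W \\ \dim U=n}} x\big((\sigma'*w) \cap U\big)\, y\big((\sigma''*w)/U\big).
\end{displaymath}

If $U \subset V$, the summand is $x(\sigma' \cap U)\,(dy)(\sigma''/U)$ by Lemma~\ref{lem:flags}(a). These summands add up to $(x\,d(y))(\sigma)$.

If $U \not\subset V$, the summand is $(dx)(\sigma' \cap U')\,y(\sigma''/U')$, where $U'=U \cap V$. This follows from Lemma~\ref{lem:flags}(b), since the vector $u$ and the isomorphism there are the same for every flag in $\sigma$. Each $(n-1)$-dimensional subspace $U' \subset V$ arises from exactly $q^m$ subspaces $U$, namely $U'+\Fq(w+v)$ for $v \in V/U'$. These summands therefore add up to $q^m (d(x)\,y)(\sigma)$. This proves \eqref{eq:leibniz}. \qed

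\subsection{Proof of Theorem~\ref{thm:main}: surjectivity}

Let $\bK=\ker(d) \subset \bE$, and let $t_m \in \bE^0_m$ be the class of the constant function $1$. By \eqref{eq:prod}, $xt_0=x$ for all $x$. By \eqref{eq:d} and \eqref{eq:leibniz}, $d(zt_{m+1})=zt_m$ for $z \in \bK$. We claim that every $x \in \bE^i_n$ has an expansion
\begin{equation} \label{eq:taylor}
x=\sum_{m=0}^n z_m t_m, \qquad z_m \in \bK^i_{n-m}.
\end{equation}
For $n=0$, take $z_0=x$. For $n>0$, induction lets us write $dx=\sum_{m=1}^{n} z_m t_{m-1}$ with $z_m \in \bK^i_{n-m}$, and then $z_0=x-\sum_{m=1}^n z_m t_m$ lies in $\bK^i_n$. This proves the claim. Now $x=d\big(\sum_m z_m t_{m+1}\big)$, so $d$ is surjective. \qed

\subsection{Proof of Corollary~\ref{cor:free}}

Formula \eqref{eq:prod} gives $t_n t_m=\qbinom{n+m}{n} t_{n+m}$, so $\bD$ is the $q$-divided power algebra. It also shows that the product is associative. Indeed, both bracketings of a triple product are sums over chains $U_1 \subset U_2 \subset V$, and they use the same induced flags on $U_1$, $U_2/U_1$, and $V/U_2$.

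The expansion \eqref{eq:taylor} is unique: if $\sum_{m=0}^r z_m t_m=0$, then applying $d^r$ gives $z_r=0$, and so on downward. Thus multiplication $\bK^i \otimes_{\bk} \bD \to \bE^i$ is an isomorphism of right $\bD$-modules, and $\bE^i$ is free on any homogeneous basis of $\bK^i$.

For the degree bounds we use homological stability. For $n \ge 1$, the group $\rH_j(\bG_n,\bG_{n-1};\mathbb{Z})$ vanishes when $2j<n$, by Maazen \cite{maazen} and van der Kallen \cite[Theorem~4.11]{vdk}. If $q \ne 2$, it vanishes when $j<n$, by a theorem of Quillen \cite[Theorem~A]{sw}. By universal coefficients and the exact sequence of the pair, $\bK^i_n=0$ for $n>2i$, and for $n>i$ if $q \ne 2$. \qed

\end{document}
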